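\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\calTor}{\mathcal{T}\mathit{or}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calI}{{\mathcal I}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calU}{{\mathcal U}}
\newcommand{\calV}{{\mathcal V}}
\newcommand{\mm}{{\mathfrak m}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
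\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Partially ample filters of locally free sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper scheme over a noetherian ring. Keeler characterized
the filters of invertible sheaves on $X$ which kill all higher
cohomology. We extend his characterization to locally free sheaves of
unbounded rank and to vanishing above any degree $q$. For projective $X$
the role of ampleness is taken by Frobenius amplitude on the closed
fibers, and we prove the corresponding relative Fujita vanishing theorem.
We then show that Frobenius amplitude cannot be replaced by ordinary
$q$-ampleness for any $q\geq 1$. On a fixed smooth complex variety,
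invertible sheaves lying arbitrarily deep in the $q$-ample cone can have
non-zero cohomology in degree $2q$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Serre's criterion recognizes an ample invertible sheaf by the cohomology
of its powers. In the study of twisted homogeneous coordinate rings one
meets families of sheaves which are not powers of a single sheaf, and one
needs a criterion of the same kind for them.

Let $X$ be proper over a commutative noetherian ring $A$. A \emph{filter}
of sheaves on $X$ is a family indexed by a directed partially ordered set.
We write ``for $\alpha\gg0$'' to mean ``for all $\alpha\geq\alpha_0$, for
some $\alpha_0$.'' Keeler \cite[Theorem~1.3]{Ke1} proved that four
conditions on a filter $\{\LL_\alpha\}$ of invertible sheaves are
equivalent. They say that tensoring with $\LL_\alpha$, for $\alpha\gg0$,
(A1) kills the higher cohomology of any given coherent sheaf, (A2) makes
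any given epimorphism surjective on global sections, (A3) makes any given
coherent sheaf globally generated, and (A4) makes any given invertible
sheaf ample. We study what becomes of this theorem in higher rank and in
higher cohomological degree.

\begin{definition}
Let $q\geq0$. A filter $\{\E_\alpha\}$ of locally free coherent sheaves on
$X$ is a \emph{$q$-ample filter} if for every coherent sheaf $\F$,
\[
H^i(X,\F\otimes\E_\alpha)=0,\quad i>q,\ \alpha\gg0.
\]
An invertible sheaf is \emph{$q$-ample} if its positive powers form a
$q$-ample filter.
\end{definition}

Arapura \cite{Ar1} attached to a locally free sheaf $\E$ on a projective
scheme over a field its Frobenius amplitude $\phi(\E)$; the definition is
recalled in \S\ref{S:review}. When $X$ is projective over $A$, we let
$\phi(\E)$ be the maximum of the Frobenius amplitudes of $\E$ on the fibers
over the closed points of $\Spec A$. An invertible sheaf has $\phi=0$
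exactly when it is ample. We prove

\begin{theorem}\label{th:main}
Let $X$ be proper over a noetherian ring $A$, let $q\geq 0$, and let
$\{\E_\alpha\}$ be a filter of locally free coherent sheaves on $X$. The
following are equivalent.
\begin{enumerate}
\item[(B1)] The filter $\{\E_\alpha\}$ is $q$-ample.
\item[(B2)] For every epimorphism $\F\twoheadrightarrow\G$ of coherent
sheaves, the map
\[
H^q(X,\F\otimes\E_\alpha)\to H^q(X,\G\otimes\E_\alpha)
\]
is surjective for $\alpha\gg0$.
\item[(B3)] For every coherent sheaf $\F$, we have
$H^{q+1}(X,\F\otimes\E_\alpha)=0$ for $\alpha\gg0$.
\end{enumerate}
If $X$ is projective over $A$, they are also equivalent to the following.
\begin{enumerate}
\item[(B4)] For every invertible sheaf $\calH$, we have
$\phi(\calH\otimes\E_\alpha)\leq q$ for $\alpha\gg0$.
\end{enumerate}
\end{theorem}

The ranks of the $\E_\alpha$ may be unbounded, and $X$ need not be reduced
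or flat over $A$. For $q=0$ and rank one, (B1), (B2), (B4) are (A1), (A2),
(A4), each of which forces $X$ to be projective \cite{Ke1}. Condition (A3)
is strictly weaker in higher rank; see Remark~\ref{rem:A3}.

The closest earlier results concern projective schemes over a field.
There, Keeler \cite{Ke2} proved that (B4) implies (B1), and proved the
converse when $X$ is smooth or $q=0$. For invertible sheaves on reduced
schemes, the converse follows from \cite[Theorem~5.1]{To}. We know of no
earlier treatment of (B2) for $q>0$. We prove the equivalence of
(B1)--(B3) in \S\ref{S:filters1}. Unlike the proof that (A2) implies (A1)
in \cite{Ke1}, the argument needs neither the Theorem of the Base nor
Fujita vanishing.

In \S\ref{S:fujita} we prove the vanishing theorem behind (B4), and in
\S\ref{S:filters2} we finish the proof of Theorem~\ref{th:main}.

\begin{theorem}\label{th:fujita}
Let $A$ be a noetherian ring, let $X\subset\PP^N_A$ be a closed subscheme,
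and let $\F$ be a coherent sheaf on $X$. There exists $m_0$ such that
\[
H^i(X,\F\otimes\E(m))=0
\]
for all locally free coherent sheaves $\E$, all $i>\phi(\E)$, and all
$m\geq m_0$.
\end{theorem}

For ample invertible $\E$ this is Fujita's theorem \cite{Fuj} in the
relative form of \cite[Theorem~1.5]{Ke1}. When $A$ is a field it is
\cite[Theorem~1.4]{Ke2}. Our proof uses no alterations and no Kodaira
vanishing.

In characteristic zero, $\phi$ is defined by reduction modulo primes. For a
filter $\{\LL_\alpha\}$ of invertible sheaves one would much prefer the
literal analogue of (A4):
\begin{enumerate}
\item[(B5)] For every invertible sheaf $\calH$, the sheaf
$\calH\otimes\LL_\alpha$ is $q$-ample for $\alpha\gg0$.
\end{enumerate}
On a complex projective variety, (B1) implies (B5) by a theorem of Totaro
(Theorem~\ref{th:totaro} below). The converse amounts to a Fujita vanishing
theorem which is uniform over all $q$-ample invertible sheaves. The
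Fujita-type theorems of K\"uronya \cite{Ku} and Lau
\cite[Theorem~3.9]{Lau} fix the partially positive sheaves and are uniform
in a nef twist. Ottem \cite[\S9]{Ot} showed that Kodaira vanishing fails
for a $1$-ample sheaf, but this leaves open whether some other fixed twist
works. In \S\ref{S:example} we show that none does.

\begin{theorem}\label{th:naive}
\begin{enumerate}
\item Let $X$ be projective over a noetherian ring $A$, and suppose that
$A/\mm$ has positive characteristic for every maximal ideal $\mm$. Then the
vanishing in Theorem~\ref{th:fujita} holds for all $q$-ample invertible
sheaves $\E$ and all $i>q$, and {\upshape(B5)} implies {\upshape(B1)}.
\item For every $q\geq1$ there are a smooth complex projective variety $X$
of dimension $7q$, an ample invertible sheaf $\calH$, and invertible sheaves
$\LL_1,\LL_2,\dots$ on $X$ such that for all $c\geq 1$,
\[
\LL_c\otimes\calH^{-c}\text{ is $q$-ample}\quad\text{and}\quad
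H^{2q}(X,\LL_c)\neq0.
\]
The filter $\{\LL_c\}$ satisfies {\upshape(B5)} but not {\upshape(B1)}.
\end{enumerate}
\end{theorem}

Thus over $\CC$, the equivalence of (B1) and (B5) holds for all projective
varieties if and only if $q=0$.

\section{Regularity and Frobenius amplitude}\label{S:review}

In this section $X$ is a closed subscheme of $\PP^N_A$. All locally free
sheaves in this paper are coherent. We often use the following fact. If
$\dots\to\G_1\to\G_0\to\G\to0$ is an exact sequence of coherent sheaves and
$H^{i+j}(\G_j)=0$ for $0\leq j\leq N-i$, then $H^i(\G)=0$. In particular,
$q$-ampleness of a filter can be tested on the sheaves $\F=\OO_X(-n)$,
$n\geq 0$.

A coherent sheaf $\F$ is \emph{$(m,q)$-regular} if $H^i(\F(m-i))=0$ for all
$i>q$. We say \emph{$m$-regular} for $(m,0)$-regular. The next three lemmas
are standard.

\begin{lemma}\label{lem:mumford}
Let $\F$ be $(m,q)$-regular and let $n\geq m$. Then $\F$ is
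$(n,q)$-regular, $H^i(\F(n))=0$ for $i>q$, and the map
$H^q(\F(n))^{\oplus(N+1)}\to H^q(\F(n+1))$ given by the coordinates is
surjective.
\end{lemma}
\begin{proof}
For any $l$, the Koszul complex resolves $\F(l+1)$, with $j$th term a sum
of copies of $\F(l-j)$. Taking $l=m-i$ shows that $\F$ is
$(m+1,q)$-regular, and the first two claims follow by induction. Taking
$l=n$ shows that the kernel of $\F(n)^{\oplus(N+1)}\to\F(n+1)$ has no
$H^{q+1}$, since $\F$ is $(n+q,q)$-regular.
\end{proof}

\begin{lemma}\label{lem:resolution}
{\upshape(\cite[Corollary~3.2]{Ar1}, \cite[\S2]{Ke2})}
Suppose that $A$ is a field and $\OO_X$ is $r$-regular, with $r\geq1$. Then
an $m$-regular sheaf on $X$ has a left resolution whose $j$th term is a
finite sum of copies of $\OO_X(-m-jr)$, for $j\geq0$.\qed
\end{lemma}

\begin{lemma}\label{lem:base-change}
Let $M$ be a bounded complex of $A$-modules with finitely generated
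cohomology. Then $M$ has no cohomology above degree $q$ if and only if the
same is true of $M\otimes^L_Ak(s)$ for every closed point $s\in\Spec A$. In
that case it is true of $M\otimes^L_AK$ for every field $K$ over $A$.
\end{lemma}
\begin{proof}
The top cohomology commutes with base change. Apply Nakayama's Lemma.
\end{proof}

If $\F$ is flat over $A$ and $M=R\Gamma(X,\F)$, then $M\otimes^L_AK$
computes the cohomology of $\F$ on $X_K$.

\begin{definition}\cite{Ar1}
Let $\E$ be locally free on a projective scheme $X$ over a field $K$. In
characteristic $p>0$, write $\E^{(p^e)}$ for the pull-back of $\E$ by the
$e$th power of the absolute Frobenius morphism. Then $\phi(\E)$ is the least
$q\geq0$ such that $\{\E^{(p^e)}\}_e$ is a $q$-ample filter. In
characteristic zero, $\phi(\E)$ is the least $q$ such that $(X,\E)$ has a
model over a finitely generated subring $R\subset K$ with $\phi\leq q$ on
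all closed fibers.
\end{definition}

In characteristic $p$, the number $\phi(\E)$ is unchanged by field
extension. Hence the ring $R$ above may always be enlarged. Restriction to a
closed subscheme does not increase $\phi$.

Partial regularity bounds the Frobenius amplitude. This was shown by
Arapura \cite{Ar2} for smooth varieties and by Totaro \cite{To} for
invertible sheaves on reduced schemes, using a resolution of the diagonal.
We need an explicit constant which is valid for all schemes, and we obtain
it from the Frobenius morphism of $\PP^N$.

\begin{proposition}\label{prop:criterion}
Let $K$ be a field and let $X\subset\PP^N_K$ be a closed subscheme such
that $\OO_X$ is $r$-regular, with $r\geq1$. Set $c=(N+1)(r+N+1)$. If $\E$ is
locally free and $(-c,q)$-regular, then $\phi(\E)\leq q$.
\end{proposition}
\begin{proof}
The hypotheses involve finitely many cohomology groups, so in
characteristic zero they hold on all fibers of a suitable model. We may
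thus assume that $K$ is algebraically closed of characteristic $p$. Let
$Q=p^e$ and let $\Phi$ be the $e$th power of the absolute Frobenius
morphism of $\PP^N$. The monomials with all exponents less than $Q$ split
$\Phi_*\OO(n)$ into a sum of sheaves $\OO(l)$ with $l>n/Q-N-1$. So for
coherent $\G$ on $\PP^N$, the group $H^i((\Phi^*\G)(n))$ is a sum of groups
$H^i(\G(l))$ with such $l$.

Let $W=\Phi^{-1}(X)$, a closed subscheme which contains $X$. Then
$\tilde\E=\Phi^*\E$ is locally free on $W$, and $\tilde\E|_X=\E^{(Q)}$. Set
$\rho=Q(r+N+1)$. By the previous paragraph and Lemma~\ref{lem:mumford}, the
sheaf $\OO_W$ is $\rho$-regular and
\[
H^i(W,\tilde\E(n))=0,\quad i>q,\ n\geq-N\rho.
\]
Let $\F$ be a coherent sheaf on $X$. For large $e$ it is $\rho$-regular, so
by Lemma~\ref{lem:resolution} it has a resolution on $W$ by sums of the
sheaves $\OO_W(-(j+1)\rho)$. Tensoring with $\tilde\E$ gives
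$H^i(X,\F\otimes\E^{(Q)})=0$ for $i>q$.
\end{proof}

The following lemma makes our constants independent of the fiber.

\begin{lemma}\label{lem:tor}
Let $\F$ be a coherent sheaf on $X$ and let $j\geq0$. There exists $r$ such
that $\calTor_j^A(\F,k(s))$ is $r$-regular for all $s\in\Spec A$.
\end{lemma}
\begin{proof}
Resolve $\F$ by locally free sheaves $\G_\bullet$ on $\PP^N_A$. The sheaf
in question is the $j$th homology of $\G_\bullet\otimes k(s)$. Let
$S\subset\Spec A$ be an integral closed subscheme. Over a dense affine open
subset of $S$, the cokernels of the first $j+1$ differentials of
$\G_\bullet\otimes\OO_S$ are flat. There the $j$th homology is flat and
commutes with passage to fibers, so Serre vanishing and
Lemma~\ref{lem:base-change} bound its regularity on all fibers. Noetherian
induction completes the proof.
\end{proof}

\section{Partially ample filters I}\label{S:filters1}

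Here we treat proper schemes. The end of the proof below adapts the
argument by which Mumford bounds regularity \cite[Lecture~14]{Mu}.

\begin{proposition}\label{prop:B2}
Let $X$ be proper over a noetherian ring $A$. If a filter $\{\E_\alpha\}$ of
locally free sheaves satisfies {\upshape(B2)}, then it satisfies
{\upshape(B1)}.
\end{proposition}
\begin{proof}
Call a coherent sheaf $\F$ \emph{good} if $H^i(\F\otimes\E_\alpha)=0$ for
all $i>q$ and $\alpha\gg0$. Condition (B2) passes to closed subschemes. By
noetherian induction we may assume that every coherent sheaf on a closed
subscheme other than $X$ is good. Extensions of good sheaves are good, so we
may assume that $X$ is integral and that all torsion sheaves are good.

We claim that if $\F\to\G$ is an isomorphism at the generic point, then
$H^i(\F\otimes\E_\alpha)\cong H^i(\G\otimes\E_\alpha)$ for $i>q$ and
$\alpha\gg0$. For a surjection this holds because the kernel is good. For an
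injection the cokernel $\calT$ is good, and the connecting map out of
$H^q(\calT\otimes\E_\alpha)$ is zero for $\alpha\gg 0$ by (B2). The claim
follows by factoring through the image.

Two coherent sheaves of the same generic rank $r$ admit such maps to a
common coherent subsheaf of the constant sheaf $K(X)^{\oplus r}$. So
goodness depends only on the rank. Sums and summands of good sheaves are
good, so it is enough to find one good sheaf of positive rank.

By Chow's Lemma there is a projective birational morphism
$f\colon X'\to X$ with $X'\subset\PP^N_A$ closed and integral. Let
$D\subset X'$ be the divisor of a coordinate which does not vanish
identically on $X'$. Then $f(D)\neq X$. Choose $m$ such that $\OO_{X'}(n)$
and $\OO_D(n)$ have no higher direct images under $f$ for $n\geq m-N-1$.
Write $\E'_\alpha=f^*\E_\alpha$. The sheaves $f_*\OO_D(m-i)$ are good, so by
the projection formula $\E'_\alpha|_D$ is $(m,q)$-regular for $\alpha\gg0$.
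Also $f_*\OO_{X'}(m)\to f_*\OO_D(m)$ is an epimorphism. So by (B2), the map
\begin{equation}\label{eq:restrict}
H^q(X',\E'_\alpha(n))\to H^q(D,\E'_\alpha|_D(n))
\end{equation}
is surjective for $n=m$ and $\alpha\gg0$.

Fix $\alpha$ with these two properties. By Lemma~\ref{lem:mumford} and
induction, \eqref{eq:restrict} is surjective for all $n\geq m$, and
$H^i(\E'_\alpha|_D(n))=0$ for $i>q$ and $n\geq m$. Hence
\[
H^i(X',\E'_\alpha(n-1))\to H^i(X',\E'_\alpha(n))
\]
is injective for $i>q$ and $n\geq m$. By Serre vanishing all these groups
are zero. Thus the rank one sheaf $f_*\OO_{X'}(m)$ is good.
\end{proof}

\section{Generalization of Fujita vanishing}\label{S:fujita}

We now prove Theorem~\ref{th:fujita}. The first step is to find an element
which kills cohomology and whose degree does not depend on the
characteristic. The construction is a form of Hochster and Huneke's
construction of test elements from a Noether normalization \cite[\S6]{HH}.

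\begin{lemma}\label{lem:test}
Let $K$ be algebraically closed of characteristic $p>0$, and let
$X\subset\PP^N_K$ be integral, with homogeneous coordinate ring $R$. Let
$x_0,\dots,x_n,y\in R$ be linear forms such that $R$ is finite over the
polynomial ring $S=K[x_0,\dots,x_n]$ and $\Frac R=(\Frac S)(y)$. Let
$g\in S[T]$ be the minimal polynomial of $y$, and suppose that
$\Delta=g'(y)$ is non-zero. Then $\Delta$ annihilates $H^i(X,\E(m))$ for all
locally free $\E$, all $i>\phi(\E)$, and all $m\geq0$.
\end{lemma}
\begin{proof}
Let $Q=p^e$ and $\delta=\deg\Delta$. As $g$ is separable, it stays
irreducible over $\Frac S^{1/Q}$. Comparing degrees, $y$ generates
$\Frac R^{1/Q}$ over that field. Write $g(T)/(T-y)=\sum b_jT^j$. Euler's
formula for the dual basis of the powers of $y$ gives
\[
\Delta z=\sum_j\Tr(zb_j)\,y^j,\quad z\in R^{1/Q}.
\]
These traces lie in the normal domain $S^{1/Q}$. Hence
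\[
\Delta R^{1/Q}\subset S^{1/Q}[y]=S^{1/Q}\otimes_SS[y].
\]
Let $\tau\colon S^{1/Q}\to S$ be the projection which discards the monomials
with a non-integral exponent. Then $z\mapsto(\tau\otimes1)(\Delta z)$ is an
$S[y]$-linear map $R^{1/Q}\to R$ of degree $\delta$ which sends $1$ to
$\Delta$. It is $R$-linear, because $R$ is a domain with the same fraction
field as $S[y]$.

Passing to sheaves, $\Delta\colon\OO_X\to\OO_X(\delta)$ factors through the
Frobenius map $\OO_X\to F^e_*\OO_X$. So multiplication by $\Delta$ on
$H^i(\E(m))$ factors through $H^i(\E^{(Q)}(Qm))$. For large $e$ the sheaf
$\E^{(Q)}$ is $(0,\phi(\E))$-regular, and this group vanishes by
Lemma~\ref{lem:mumford}.
\end{proof}

Next we prove a bound on the fibers. The sheaves $\E$ here are not required
to extend to $X$.

\begin{proposition}\label{prop:fibers}
Let $A$ be a noetherian ring and let $X\subset\PP^N_A$ be a closed
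subscheme. There exists $m_1$ such that $H^i(X_K,\E(m))=0$ for every field
$K$ over $A$, every locally free sheaf $\E$ on $X_K$, all $i>\phi(\E)$, and
all $m\geq m_1$.
\end{proposition}
\begin{proof}
We first consider only fields $K$ of positive characteristic, which we may
take to be algebraically closed. We use induction on the largest dimension
$d$ of a fiber, the case $d\leq0$ being trivial. By noetherian induction on
$\Spec A$, we may assume that $A$ is a domain, and we need only treat the
$K$-points of some dense open subset. Let $\Omega$ be an algebraic closure
of $\Frac A$. If $A'\subset\Omega$ is a finitely generated $A$-algebra, then
all $K$-points of some dense open subset of $\Spec A$ lift to $\Spec A'$. So
it is enough to prove the claim over one such $A'$.

The sheaf $\OO_{X_\Omega}$ has a finite filtration with quotients of the
form $\OO_Z(l)$, with $Z$ integral \cite[Proposition~I.7.4]{Ha}. For
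suitable $A'$, this filtration is defined over $A'$ and has flat quotients,
so it induces a filtration on every fiber. It is then enough to treat each
$Z$.

General linear forms $x_0,\dots,x_n$ give a separable Noether normalization
of the coordinate ring of $Z_\Omega$, and a general linear form $y$ is a
primitive element. Let $g$ be its minimal polynomial, so that
$\deg g=\deg Z_\Omega$, and let $\Delta=g'(y)$. Enlarge $A'$ so that these
data are defined over $A'$ and the following hold on every geometric fiber
\cite[$\mathrm{IV}_3$, \S9]{EGA}: the scheme $Z$ is integral, the $x_j$ have
no common zero on it, $g$ is irreducible, $g(y)=0$, and $\Delta\neq0$. The
dimension and degree of the fibers are constant by flatness, so
Lemma~\ref{lem:test} applies to each $Z_K$.

Let $Z'\subset Z$ be the zero scheme of $\Delta$. By the lemma,
\[
H^i(Z_K,\E(m))\to H^i(Z'_K,\E(m))
\]
is injective for $i>\phi(\E)$ and $m\geq\deg\Delta$. The fibers of $Z'$ have
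dimension less than $d$, so we are done by induction.

Now we allow all fields. Write $X=X_0\times_{A_0}A$, with $A_0\subset A$ a
finitely generated subring, and let $m_1$ be the constant just found for
$X_0$. Let $K$ have characteristic zero. Choose a finitely generated subring
$R\subset K$, containing the image of $A_0$, such that $X_0\times_{A_0}R$ is
flat over $R$ and carries a model of $\E$ with $\phi\leq\phi(\E)$ on all
closed fibers. These fibers lie over finite fields, so the vanishing holds
on them. By Lemma~\ref{lem:base-change} it holds on $X_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fujita}]
For a closed point $s\in\Spec A$, set $\calT_{j,s}=\calTor_j^A(\F,k(s))$, a
coherent sheaf on $X_s$. By Lemma~\ref{lem:tor} there is $r\geq1$ such that
$\OO_{X_s}$ and $\calT_{0,s},\dots,\calT_{N,s}$ are $r$-regular for all $s$.
Take $m_1$ from Proposition~\ref{prop:fibers} and set $m_0=m_1+Nr$.

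Let $q=\phi(\E)$ and $m\geq m_0$. Resolving $\calT_{j,s}$ on $X_s$ by
Lemma~\ref{lem:resolution}, we get
\[
H^i(X_s,\calT_{j,s}\otimes\E(m))=0,\quad i>q,\ j\leq N.
\]
Set $M=R\Gamma(X,\F\otimes\E(m))$. The projection formula gives a spectral
sequence
\[
E_2^{i,-j}=H^i(X_s,\calT_{j,s}\otimes\E(m))\Longrightarrow
H^{i-j}(M\otimes^L_Ak(s)).
\]
Terms with $i>N$ are zero, so all terms with $i-j>q$ vanish. Now apply
Lemma~\ref{lem:base-change}.
\end{proof}

\section{Partially ample filters II}\label{S:filters2}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{th:main}]
(B1) $\implies$ (B3): This is trivial.

(B3) $\implies$ (B2): Apply (B3) to the kernel of $\F\to\G$.

(B2) $\implies$ (B1): See Proposition~\ref{prop:B2}.

For the rest of the proof, let $X\subset\PP^N_A$.

(B4) $\implies$ (B1): Given $\F$, take $m_0$ from Theorem~\ref{th:fujita}
and apply (B4) to $\calH=\OO_X(-m_0)$.

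(B1) $\implies$ (B4): The filter $\{\calH\otimes\E_\alpha\}$ is again
$q$-ample, so we may assume $\calH=\OO_X$. By Lemma~\ref{lem:tor}, one
constant $c$ serves in Proposition~\ref{prop:criterion} for all fibers
$X_s$. By generic flatness, $\Spec A$ is a finite union of locally closed
subschemes $\Spec(A/\mathfrak p)_a$ over which $X$ is flat. Apply (B1) to
the finitely many sheaves $(\OO_X/\mathfrak p\OO_X)(-c-i)$ with $q<i\leq N$,
invert $a$, and use Lemma~\ref{lem:base-change}. We find that for
$\alpha\gg0$, the sheaf $\E_\alpha|_{X_s}$ is $(-c,q)$-regular for all $s$ at
once. Thus $\phi(\E_\alpha)\leq q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:naive}(1)]
A $q$-ample invertible sheaf $\LL$ is $q$-ample on each closed fiber. Such a
fiber has characteristic $p>0$, and on it $\LL^{(p^e)}=\LL^{p^e}$. Hence
$\phi(\LL)\leq q$, and Theorems~\ref{th:main} and \ref{th:fujita} apply.
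\end{proof}

\begin{remark}\label{rem:A3}
Global generation cannot be added to Theorem~\ref{th:main}, even for $q=0$.
On $\PP^2$ over a field, let $\E_n$ be the cokernel of
$(x_0^n,x_1^n,x_2^n)\colon\OO\to\OO(n)^{\oplus3}$. For every coherent $\F$,
the sheaf $\F\otimes\E_n$ is globally generated for $n\gg0$. But
$H^1(\E_n(-3))\neq0$ for all $n\geq1$.
\end{remark}

\section{Failure of uniform vanishing in characteristic zero}
\label{S:example}

In this section we work over $\CC$ and prove Theorem~\ref{th:naive}(2). We
use Totaro's finite criterion for $q$-ampleness.

\begin{theorem}\label{th:totaro}{\upshape\cite[\S6]{To}}
Let $X$ be a complex projective variety of dimension $d$, and let $\calH$ be
a sufficiently high power of an ample invertible sheaf. An invertible sheaf
$\LL$ is $q$-ample if and only if there exists $k>0$ such that
$H^{q+i}(X,\LL^k\otimes\calH^{-d-i})=0$ for all $i\geq1$.\qed
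\end{theorem}

The main case is $q=1$. We will find invertible sheaves $\LL$ and $P$ such
that $H^2(\LL\otimes P^n)\neq0$ for every integer $n$, while
$(\LL\otimes\calH^{-c})^k\otimes P$ satisfies the vanishing in Totaro's
criterion. The groups involved vary algebraically with the exponent of $P$.
So the vanishing persists when $P$ is replaced by $P^{kn}$ with $n$ large,
and then $\LL\otimes P^n\otimes\calH^{-c}$ is $1$-ample.

\begin{notation}
Let $E$ be an elliptic curve with origin $o$, and let $\calP$ be the
Poincar\'e sheaf on $E\times E$, normalized to be trivial on both axes. Set
\[
Y=E^5,\quad C=E^2,\quad\Theta_Y=\OO_E(o)^{\boxtimes5},\quad
\Theta_C=\OO_E(o)^{\boxtimes2}.
\]
Fix a smooth curve $D\in|\Theta_C^3|$ with $0\notin D$. Then
$D^2=\deg\omega_D=18$. Let $\tilde C$ be the blow-up of $C$ at $0$, with
exceptional curve $G$. Let $V=Y\times\tilde C$, with projection
$\pi\colon V\to\tilde C$. Write $\mm\subset\OO_Y$ for the ideal of $0$ and
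$\calI\subset\OO_V$ for the ideal of $\{0\}\times D$. Finally, let $X$ be the
blow-up of $V$ along $\calI$, with exceptional divisor $Z$. This is a smooth
projective variety of dimension $7$. Omitting pull-backs from the notation,
set
\[
\LL(a,\mu,m)=\Theta_Y^a\otimes\Theta_C^a\otimes\OO_X(-\mu Z+mG).
\]

The variety $X$ is now fixed. Given an integer $k\geq2$, set $u=3k^2$ and
$t=10k^5$, and define homomorphisms $v\colon Y\to E$ and $w\colon C\to E$ by
\[
v(y_1,\dots,y_5)=\sum_{l=1}^5u^{l-1}y_l,\qquad w(z_1,z_2)=tz_1+z_2.
\]
Let $P=(v\times w)^*\calP$. Below, $a,\mu,m$ are always positive integers,
and
\[
\Lambda_n=\Theta_Y^a\otimes\Theta_C^a\otimes P^n,\quad n\in\ZZ.
\]
\end{notation}

Since the center of the last blow-up is smooth,
\[
H^i(X,\LL(a,\mu,m)\otimes P^n)=H^i(V,\calI^\mu\Lambda_n(mG)).
\]
Let $\calV_n$ be the direct image of
$\Theta_Y^a\otimes(v\times1)^*\calP^n$ under $Y\times E\to E$. An ample sheaf
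on $Y$ has no higher cohomology. So $\calV_n$ is locally free of rank $a^5$,
its formation commutes with base change, and
\begin{equation}\label{eq:push}
R\pi_*\Lambda_n=w^*\calV_n\otimes\Theta_C^a.
\end{equation}

\begin{lemma}\label{lem:easy}
For all $n\in\ZZ$,
\begin{enumerate}
\item $H^i(V,\calI^\mu\Lambda_n(mG))=0$ for $i\geq3$, and
\item $H^i(V,\mm^\mu\Lambda_n)=0$ for $i\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:push}, the sheaves $\Lambda_n$ and $\Lambda_n(mG)$ have no
cohomology above degree $2$. The first claim follows because
$\OO_V/\calI^\mu$ is supported on a curve.

The group $H^2(V,\Lambda_n)$ is dual to
$H^0(C,w^*\calV_n^\vee\otimes\Theta_C^{-a})$. This is zero, as one sees by
restricting to the fibers of $w$. The quotient $\Lambda_n/\mm^\mu\Lambda_n$
is an iterated extension of copies of $\Theta_C^a$ on $\{0\}\times\tilde C$,
so it has no higher cohomology. The second claim follows.
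\end{proof}

The next step is where characteristic zero is essential.

\begin{proposition}\label{prop:generic}
Fix $k,a,\mu,m$. If $H^2(X,\LL(a,\mu,m)\otimes P^n)$ vanishes for one
integer $n$, then it vanishes for all but finitely many.
\end{proposition}
\begin{proof}
Let $\G=\calI^\mu(mG)/\mm^\mu\OO_V$. By Lemma~\ref{lem:easy}(2), the group
in question is $H^2(V,\G\otimes\Lambda_0\otimes P^n)$. The sheaf $\G$ is
coherent on a closed subscheme $T\subset V$ with
\[
T_{\mathrm{red}}=(\{0\}\times\tilde C)\cup(Y\times G).
\]
Now $v\times w$ maps $T_{\mathrm{red}}$ into the union of the two axes of
$E\times E$. The axes meet transversally in one point, so $\calP$ is trivial
on their union. Hence $P$ is trivial on $T_{\mathrm{red}}$.

Thus $P|_T$ is given by a \v{C}ech cocycle with values in $1+\mathfrak n$,
where $\mathfrak n$ is the nilradical of $\OO_T$. Write this cocycle as
$\exp(\theta_{ij})$, with $\theta_{ij}$ an additive cocycle in
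$\mathfrak n$. Then $\exp(\lambda\theta_{ij})$ defines an invertible sheaf on
$T\times\Spec\CC[\lambda]$ whose restriction to $\lambda=n$ is $P^n|_T$. Its
tensor product with the pull-back of $\G\otimes\Lambda_0$ is flat over
$\CC[\lambda]$. The claim follows from semicontinuity.
\end{proof}

For $n=1$ the vanishing can be read off from slopes. We use two classical
facts. First, in characteristic zero, tensor products and finite pull-backs
of semistable bundles on smooth projective curves are semistable. Second,
the Fourier--Mukai transform of an invertible sheaf of degree $d\neq0$ on $E$
is a semistable bundle of rank $|d|$ and slope $-1/d$. It lies in
cohomological degree $0$ if $d>0$ and in degree $1$ if $d<0$
\cite{At,Muk}.

\begin{proposition}\label{prop:vanishing}
Let $k$ be sufficiently large, and suppose that
\[
k\leq a<\mu\leq2k^5,\qquad m\geq k^{16}.
\]
Then $H^2(X,\LL(a,\mu,m)\otimes P)=0$.
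\end{proposition}
\begin{proof}
For $1\leq l\leq5$, consider the sheaf
$\mathrm{pr}_1^*\OO_E(a\cdot o)\otimes\calP^{u^{l-1}}$ on $E\times E$ and its
restriction to the divisor $(\mu\cdot o)\times E$. Pushing forward to the
second factor gives an exact sequence of bundles
\[
0\to\calS_l\to\calU_l\to\calR_l\to0.
\]
Here $\calU_l$ is an iterated extension of copies of $\OO_E$. The bundles
$\calS_l$ and $\calR_l$ are the pull-backs, under multiplication by
$u^{l-1}$, of the Fourier--Mukai transforms of $\OO_E(a\cdot o)$ and
$\OO_E((a-\mu)\cdot o)$. So they are semistable, of slopes $-u^{2l-2}/a$ and
$u^{2l-2}/(\mu-a)$.

By the biadditivity of $\calP$ and the K\"unneth formula,
$\calV_1=\bigotimes\calS_l$. Thus $\calV_1^\vee$ is semistable of slope
$\gamma\leq2u^8/a\leq2\cdot3^8k^{15}$. The bundle
$\calR=(\bigotimes\calU_l)/\calV_1$ has a filtration with semistable
quotients
\[
\calS_1\otimes\dots\otimes\calS_{l-1}\otimes\calR_l\otimes
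\calU_{l+1}\otimes\dots\otimes\calU_5,\quad 1\leq l\leq 5.
\]
Since $au^2\geq4\mu$, their slopes are at least
\begin{equation}\label{eq:slope}
u^{2l-2}\left(\frac1\mu-\frac2{au^2}\right)\geq\frac1{2\mu}.
\end{equation}

Filter $\calI^\mu$ by its intersections with the sheaves $\OO_V(-jD)$,
$0\leq j\leq\mu$. The last term is $\OO_V(-\mu D)$, and the successive
quotients are $\mm^{\mu-j}\boxtimes\OO_D(-jD)$ for $0\leq j<\mu$. We show that
each of these sheaves has no $H^2$ after tensoring with $\Lambda_1(mG)$.

We begin with the quotients, on whose support $\OO(mG)$ is trivial. Let
$\mathfrak b\subset\mm^{\mu-j}$ be the ideal of the finite subscheme
$(\mu\cdot o)^5\subset Y$. As $\{0\}\times D$ is a curve, it suffices to show
that
\[
H^2(Y\times D,\mathfrak b\Lambda_1(-jD))
=H^1\bigl(D,w^*\calR\otimes\Theta_C^a(-jD)\bigr)
\]
is zero. The map $w|_D$ has degree $3(1+t^2)$, and $t\geq5\mu$. By
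\eqref{eq:slope}, the bundle on the right is filtered by semistable bundles
of slope at least
\[
\frac{3t^2}{2\mu}-18\mu>18=\deg\omega_D.
\]
So its $H^1$ vanishes.

It remains to treat $H^2(V,\Lambda_1(-\mu D+mG))$. By \eqref{eq:push} and
Serre duality on $\tilde C$, its dual is the space of sections of
$w^*\calV_1^\vee\otimes\Theta_C^{3\mu-a}$ on $C$ which vanish to order at
least $m-1$ at $0$. Let $\sigma$ be any non-zero section of this bundle, and
let $e$ be its order of vanishing along the elliptic curve $\Ker w$. The map
$w$ is an isomorphism on each curve $\{z_1\}\times E$. Restricting to a
general such curve, semistability gives $e\leq\gamma+3\mu$.

Divide $\sigma$ by the $e$th power of an equation of $\Ker w$ and restrict to
$\Ker w$, whose normal bundle is trivial. We get a non-zero section of a sum
of invertible sheaves of degree at most $3\mu(1+t^2)$. Therefore the order of
$\sigma$ at $0$ is at most
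\[
\gamma+3\mu+3\mu(1+t^2).
\]
This is bounded by an absolute constant times $k^{15}$, so it is less than
$m-1$ for large $k$.
\end{proof}

The non-vanishing comes from a count of dimensions. Note that its hypothesis
is not preserved when $(a,\mu,m)$ is replaced by a multiple.

\begin{proposition}\label{prop:nonvanishing}
Suppose that $\mu=2j$, that $a<3j$, and that $ma^5<\binom{j+4}{4}$. Then
$H^2(X,\LL(a,\mu,m)\otimes P^n)\neq0$ for all $n\in\ZZ$.
\end{proposition}
\begin{proof}
Since $G$ is disjoint from $D$, there is an exact sequence
\[
H^1(Y\times mG,\Lambda_n(mG))\xrightarrow{\ \partial\ }
H^2(V,\calI^\mu\Lambda_n)\to H^2(V,\calI^\mu\Lambda_n(mG)).
\]
We show that $\partial$ is not surjective.

Let $\xi$ be the subscheme of $\Ker v\cong E^4$ defined by $\mm^{j+1}$, and let
$W=H^0(\xi,\Theta_Y^a|_\xi)$. Then $\dim W=\binom{j+4}{4}$. Set
$\calN=\Theta_C^a(-jD)\cong\Theta_C^{a-3j}$, so that
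$H^2(\tilde C,\calN)\neq0$. The sheaf $(v\times1)^*\calP$ is trivial on
$\xi\times E$. Fix a trivialization; it also trivializes $P$ on
$\xi\times\tilde C$. The image of $\calI^{2j}$ on $\xi\times\tilde C$ lies in
$\OO(-jD)$. So restriction defines a map
\[
\psi\colon\calI^\mu\Lambda_n\to\Theta_Y^a|_\xi\boxtimes\calN.
\]
The cokernel of $\psi$ is supported on a curve. Its kernel contains
$\mm^\mu\Lambda_n$, with quotient supported on a surface, so
$H^3(\Ker\psi)=0$ by Lemma~\ref{lem:easy}(2). Hence
\[
H^2(\psi)\colon H^2(V,\calI^\mu\Lambda_n)\to W\otimes H^2(\tilde C,\calN)
\]
is surjective.

Away from $D$, the map $\pi_*\psi$ is a twist of the pull-back by $w$ of the
restriction map $\epsilon\colon\calV_n\to W\otimes\OO_E$. Over the subscheme
$m\cdot o=\Spec\CC[z]/(z^m)$ of $E$, the map $\epsilon$ is given by $a^5$
elements of $W\otimes\CC[z]/(z^m)$. Let $W'\subset W$ be the span of their
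coefficients. Then $\dim W'\leq ma^5$, so $W'\neq W$.

The morphism $w$ carries the scheme $mG$ into $m\cdot o$. So the map
\[
\pi_*\bigl(\Lambda_n(mG)|_{Y\times mG}\bigr)\to W\otimes\calN(mG)|_{mG}
\]
induced by $\psi$ has image in $W'\otimes\calN(mG)|_{mG}$. There are no higher
direct images. By naturality of connecting homomorphisms,
$H^2(\psi)\circ\partial$ has image in $W'\otimes H^2(\tilde C,\calN)$. Thus
$\partial$ is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:naive}(2)]
First let $q=1$. The variety $X$ is the blow-up of $Y\times C$ along two
disjoint smooth subvarieties, so $\LL(a,1,-1)$ is ample for large $a$. Fix a
power $\calH=\LL(h_1,h_2,-h_2)$ of such a sheaf to which
Theorem~\ref{th:totaro} applies. Given $c\geq1$, choose $k$ large and set
\[
\LL=\LL(ch_1+2,\ 2k^4,\ k^{15}).
\]
We have $\binom{k^4+4}{4}>k^{16}/24>k^{15}(ch_1+2)^5$ for large $k$. So by
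Proposition~\ref{prop:nonvanishing},
\[
H^2(X,\LL\otimes P^n)\neq0\quad\text{for all }n\in\ZZ.
\]

For $8\leq b\leq13$, we have
$(\LL\otimes\calH^{-c})^k\otimes\calH^{-b}=\LL(a,\mu,m)$, where
\[
a=2k-bh_1,\quad\mu=2k^5-(kc+b)h_2,\quad m=k^{16}+(kc+b)h_2.
\]
For large $k$ these numbers satisfy the hypotheses of
Proposition~\ref{prop:vanishing}. Fix such a $k$. By
Propositions~\ref{prop:vanishing} and \ref{prop:generic} and
Lemma~\ref{lem:easy}(1), there exists $n>0$ such that
\[
H^i\bigl(X,(\LL\otimes\calH^{-c})^k\otimes\calH^{-b}\otimes P^{kn}\bigr)=0,
\quad i\geq2,\ 8\leq b\leq13.
\]
Set $\LL_c=\LL\otimes P^n$. Then $\LL_c\otimes\calH^{-c}$ is $1$-ample by
Theorem~\ref{th:totaro}, while $H^2(X,\LL_c)\neq0$.

For general $q$, take $X^q$ with the sheaves $\calH^{\boxtimes q}$ and
$\LL_c^{\boxtimes q}$. Since $q$-ampleness can be tested on the negative
powers of $\calH^{\boxtimes q}$, the K\"unneth formula gives both required
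properties.

The resulting filter clearly fails (B1). For (B5), note that the tensor
product of a $q$-ample and an ample invertible sheaf is $q$-ample. This
follows from Theorem~\ref{th:totaro} and Lemma~\ref{lem:mumford}, both
applied with a high power of that ample sheaf. If $\mathcal M$ is any
invertible sheaf, then $\mathcal M\otimes\calH^c$ is ample for large $c$, and
so $\mathcal M\otimes\LL_c$ is $q$-ample.
\end{proof}

\begin{remark}
The curves $E$ and $D$, and hence the whole example, can be defined over
$\QQ$. So (B5) implies (B1) when $A=\ZZ$ or $A=\ZZ_p$, but not when $A=\QQ$.
We do not know the least dimension in which this implication fails. In
particular, we do not know whether it holds for $q=1$ on complex threefolds.
\end{remark}

\begin{thebibliography}{EGA}

\bibitem[Ar1]{Ar1}
D.~Arapura, \emph{Frobenius amplitude and strong vanishing theorems for
vector bundles}, with an appendix by D.~S. Keeler, Duke Math. J.
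\textbf{121} (2004), 231--267.

\bibitem[Ar2]{Ar2}
D.~Arapura, \emph{Partial regularity and amplitude}, Amer. J. Math.
\textbf{128} (2006); arXiv:math/0401364.

\bibitem[At]{At}
M.~F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London
Math. Soc. (3) \textbf{7} (1957), 414--452.

\bibitem[EGA]{EGA}
A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique}, Publ.
Math. IH\'ES (1960--1967).

\bibitem[Fuj]{Fuj}
T.~Fujita, \emph{Vanishing theorems for semipositive line bundles},
Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016,
Springer, 1983, 519--528.

\bibitem[Ha]{Ha}
R.~Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Math. 52,
Springer, 1977.

\bibitem[HH]{HH}
M.~Hochster and C.~Huneke, \emph{Tight closure, invariant theory, and the
Brian\c{c}on--Skoda theorem}, J. Amer. Math. Soc. \textbf{3} (1990), 31--116.

\bibitem[Ke1]{Ke1}
D.~S. Keeler, \emph{Ample filters of invertible sheaves}, J. Algebra
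\textbf{259} (2003), 243--283; with erratum, arXiv:math/0108068.

\bibitem[Ke2]{Ke2}
D.~S. Keeler, \emph{Ample filters and Frobenius amplitude}, J. Algebra
\textbf{323} (2010); arXiv:math/0603388.

\bibitem[Ku]{Ku}
A.~K\"uronya, \emph{Positivity on subvarieties and vanishing of higher
cohomology}, Ann. Inst. Fourier \textbf{63} (2013); arXiv:1012.1102.

\bibitem[Lau]{Lau}
C.-C. Lau, \emph{On nef subvarieties}, arXiv:1609.07797.

\bibitem[Muk]{Muk}
S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application
to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[Mu]{Mu}
D.~Mumford, \emph{Lectures on curves on an algebraic surface}, Ann. of Math.
Studies 59, Princeton Univ. Press, 1966.

\bibitem[Ot]{Ot}
J.~C. Ottem, \emph{Ample subvarieties and $q$-ample divisors}, Adv. Math.
\textbf{229} (2012); arXiv:1105.2500.

\bibitem[To]{To}
B.~Totaro, \emph{Line bundles with partially vanishing cohomology}, J. Eur.
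Math. Soc. \textbf{15} (2013), 731--754; arXiv:1007.3955.

\end{thebibliography}

\end{document}
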